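\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{examples}[subsubsection]{Examples}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
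\title{Minimal sets of foliations with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Fc$ be a holomorphic foliation of dimension $m\geq 1$ on a compact K\"ahler manifold $X$, with singular set $\Sing\Fc$ and canonical bundle $K_\Fc$. By a \emph{regular invariant set} we mean a non-empty compact subset of $X\setminus\Sing\Fc$ which is a union of leaves. There is one exactly when some leaf does not accumulate on $\Sing \Fc$. The minimal set problem, raised by Camacho, Lins Neto and Sad for projective spaces \cite{CLS}, asks for which singular foliations no such set exists. We solve it for all foliations with nef anticanonical bundle on projective manifolds, in any dimension and codimension: \emph{if $-K_\Fc$ is nef and $\Sing\Fc\neq\emptyset$, then every leaf accumulates on $\Sing\Fc$.}

This rests on a theorem which needs no ambient manifold: \emph{on a compact K\"ahler lamination with nef anticanonical bundle, every harmonic measure comes from a transverse invariant measure.} The earlier work falls into three groups.

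{\it Minimal sets}\/: In codimension one, regular invariant sets were excluded by Lins Neto on $\Pb^n$, $n\geq3$ \cite{Lin}, and by Adachi and Brinkschulte whenever the normal bundle is ample and $\dim X\geq 3$ \cite{AB}, as Brunella had conjectured \cite{Bru}. In codimension $k$, for $m\geq 2$ and Griffiths positive normal bundle, Brinkschulte excluded those which are complete intersections of $k$ smooth real hypersurfaces \cite{Bri}. We assume nothing about the normal bundle or the shape of the set. On the other hand, our hypothesis leaves out the foliations of degree $\geq2$ on $\Pb^2$; for recent progress on these see \cite{CR}.

{\it Nef anticanonical bundles}\/: Loray, Pereira and Touzet proved that a foliation with $c_1(K_\Fc)=0$ and a compact leaf is regular \cite[Th.~5.6]{LPT}. Druel \cite{Dru} studied foliations on projective manifolds with $-K_\Fc$ nef which are regular or have a compact leaf, and Ou \cite{Ou} determined their structure. We replace the compact leaf by an arbitrary regular invariant set. Druel, Pereira, Pym and Touzet \cite{DPPT} observed that, when $c_1(K_\Fc)=0$, a closed positive directed current can play the part of a compact leaf. The difficulty is to find such a current.

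{\it Invariant measures}\/: A compact lamination always has harmonic measures \cite{Gar}, but it need not have an invariant one. The classical sufficient conditions concern the growth of the leaves \cite{Pla}, \cite{Kai}, and they apply if the Ricci curvature is non-negative at every point. When $m=1$ one can work with the canonical class instead, by Candel's uniformization theorem \cite{Can93}. We know of no earlier result which produces an invariant measure from the canonical class of an arbitrary K\"ahler lamination with $m\geq2$.

Here is a more detailed account.

Section~\ref{sec:lam} fixes the terminology and recalls Garnett's theory.

Section~\ref{sec:ent}: For a K\"ahler manifold $(M,\omega)$ of bounded geometry let $\delta$ be the infimum of the $\epsilon\geq0$ such that $\Ric\omega+\ddb f\geq-\epsilon\omega$ for some $f$ which is bounded with all its derivatives. Theorem~\ref{entropy} says that the entropy of the heat kernel grows at a rate of at most $m(2m-1)\delta$. The size of $f$ does not enter, and this is what allows us to treat nef bundles. The result on harmonic measures follows, in a quantitative form (Theorem~\ref{invariant}).

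The proof combines two known devices. Demailly, Peternell and Schneider \cite{DPS93} used a Monge--Amp\`ere equation and Bishop's inequality to bound the growth of $\pi_1(X)$ when $-K_X$ is nef. The comparison of entropy with mean displacement goes back to Nash \cite{Nas}; see \cite{Led} for its asymptotic form and \cite{Kai} for the relation between entropy and invariant measures. What we add is to run the heat flow of the given metric while measuring the displacement in the Monge--Amp\`ere metric. The trace of the second metric with respect to the first is $m$ plus the Laplacian of a bounded function, and that Laplacian has time average zero.

Section~\ref{sec:min}: Suppose that $-K_\Fc$ is nef and that $\Fc$ has a regular invariant set. Then this set supports a closed positive directed current (Proposition~\ref{current}). If $-K_\Fc$ is semipositive, then $\Fc$ is regular and $T_\Fc$ is a direct summand of $T_X$ (Theorem~\ref{semipositive}). If $X$ is projective, nefness suffices for $\Fc$ to be regular (Theorem~\ref{projective}). We do not know whether this last statement holds on every compact K\"ahler manifold.

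\section{Laminations}\label{sec:lam}
\subsection{Definitions}
Manifolds are connected. On a K\"ahler manifold $(M,\omega)$ of complex dimension $m$ we use the Riemannian metric $\omega(\cdot,J\cdot)$, so that for a real function $u$
\[
dV=\omega^m/m!,\qquad \Delta u=2\tr_\omega(\ddb u),\qquad |\nabla u|^2=2\tr_\omega(i\partial u\wedge\bar\partial u).
\]
We say that $M$ has \emph{bounded geometry} if it is complete and each point is the centre of a holomorphic coordinate ball of a fixed radius, in which $\omega$ is uniformly equivalent to the Euclidean metric and its derivatives of each order are bounded, independently of the point. Let $C_b^\infty(M)$ be the space of real functions whose derivatives of each order $\geq 0$ are uniformly bounded in these charts.

A \emph{compact K\"ahler lamination} $(\Mc,\omega)$ of dimension $m$ is a compact metrizable space with charts $B\times S$, where $B$ is a ball in $\Cb^m$, together with a smooth family $\omega$ of K\"ahler forms on the leaves. The transition maps are locally of the form $(z,s)\mapsto(z'(z,s),s'(s))$ and holomorphic in $z$. \emph{Smooth} means that all derivatives in $z$ exist and are continuous in $(z,s)$.

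\begin{definition}\label{threshold}
If $(M,\omega)$ has bounded geometry, put
\[
\delta(M,\omega)=\inf\{\epsilon\geq0:\ \Ric\omega+\ddb f\geq-\epsilon\omega\ \text{ for some } f\in C_b^\infty(M)\}.
\]
For a compact K\"ahler lamination define $\delta(\Mc,\omega)$ by the same inequality along the leaves, with $f$ smooth on $\Mc$. The anticanonical bundle of $\Mc$ is \emph{nef} if $\delta(\Mc,\omega)=0$.
\end{definition}

The forms $\Ric\omega+\ddb f$ are the curvatures of the smooth metrics on the leafwise anticanonical bundle, so this is the usual analytic notion of nefness. By compactness, the universal cover $M$ of any leaf of $\Mc$ has bounded geometry, and smooth functions on $\Mc$ lift to $C_b^\infty(M)$. Hence
\begin{equation}\label{cover}
\delta(M,\omega)\leq\delta(\Mc,\omega).
\end{equation}

\subsection{Harmonic measures}\label{harm}
A probability measure $\mu$ on $\Mc$ is \emph{harmonic} if $\int\Delta u\,d\mu=0$ for all smooth $u$, where $\Delta$ is taken along the leaves. Write $P_t=e^{t\Delta}$ for the leafwise heat semigroup.

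\begin{thm}[\cite{Gar}, \cite{Can03}]\label{garnett}
Harmonic measures exist. A harmonic measure $\mu$ satisfies $\int P_tu\,d\mu=\int u\,d\mu$ for all bounded Borel functions $u$. In a chart it has the form $h(z,s)\,dV(z)\,d\nu(s)$, where $h(\cdot,s)$ is positive and harmonic for $\nu$-almost all $s$.
\end{thm}

Where two charts overlap, uniqueness of disintegration shows that the two measures $\nu$ are equivalent, and that the two densities $h$ are proportional on almost every plaque. The overlaps are covered by countably many charts, so the saturation of a null set of plaques is null. Thus, outside a saturated Borel null set, the forms $d_z\log h$ glue to a closed $1$-form $\eta_\mu$ on each leaf. On the universal cover of such a leaf, $\eta_\mu=d\log h$ for a positive harmonic function $h$.

One calls $\mu$ \emph{completely invariant} if $\eta_\mu=0$ almost everywhere. We can then take $h=1$ in all charts, and the $\nu$ form a transverse invariant measure. In that case put $T(u\,dV)=\int u\,d\mu$. A partition of unity and Stokes' formula on the plaques give
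\begin{equation}\label{stokes}
T(d\beta)=0\quad\text{for every smooth leafwise $(2m-1)$-form }\beta .
\end{equation}

\subsection{Foliations}
A foliation $\Fc$ of dimension $m$ on a complex manifold $X$ is a saturated involutive subsheaf $T_\Fc\subset T_X$ of rank $m$. Its singular set, where $T_\Fc$ is not a subbundle, has codimension $\geq2$, and $\Fc$ is \emph{regular} if this set is empty. Leaves are always taken in $X\setminus\Sing\Fc$. Put $K_\Fc=(\det T_\Fc)^{-1}$ and $\det N_\Fc=K_\Fc\otimes K_X^{-1}$. Restriction of $m$-forms to the leaves extends to a homomorphism $\Omega^m_X\to K_\Fc$. This is contraction $\iota_v$ with a section
\[
v\in H^0(X,\textstyle\bigwedge^mT_X\otimes K_\Fc),
\]
whose zero set is $\Sing\Fc$.

A line bundle on a compact K\"ahler manifold $(X,\omega)$ is \emph{nef} if for each $\epsilon>0$ it has a smooth metric of curvature $\geq-\epsilon\omega$; for projective $X$ this agrees with the algebraic notion. It is \emph{semipositive} if one can take $\epsilon=0$. A regular invariant set of $\Fc$ is a compact K\"ahler lamination, and its anticanonical bundle is nef if $-K_\Fc$ is.

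\section{Entropy}\label{sec:ent}
\subsection{The heat kernel}
Let $(M,\omega)$ have bounded geometry and fix $x\in M$. Let $p_t=p_t(x,\cdot)$ be the heat kernel, so that $P_tu(x)=\int up_t\,dV$, and let $r$ be the distance from $x$. We have $\int p_t\,dV=1$, and for $t$ in a compact subset of $(0,\infty)$ there is a constant $C$ such that
\begin{equation}\label{gauss}
p_t+|\nabla p_t|+|\partial_tp_t|+\frac{|\nabla p_t|^2}{p_t}\leq Ce^{-r^2/C},\qquad |\log p_t|\leq C(1+r^2).
\end{equation}
Indeed, the upper and lower bounds for $p_t$ and the inequality $|\nabla p_t|^2/p_t\leq2\partial_tp_t+Cp_t$ are in \cite{LY}, and the derivatives are then bounded by interior parabolic estimates. Put
\[
H(t)=-\int p_t\log p_t\,dV,\qquad I(t)=\int\frac{|\nabla p_t|^2}{p_t}\,dV .
\]

\begin{lemma}\label{parts}
\begin{enumerate}
\item $H'(t)=I(t)$.
\item If $u$ is Lipschitz, then $\frac d{dt}P_tu(x)=-\int\langle\nabla u,\nabla p_t\rangle\,dV$. If moreover $u$ is smooth and $\Delta u$ is bounded, this equals $P_t(\Delta u)(x)$.
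\end{enumerate}
\end{lemma}
\begin{proof}
The volume of balls grows at most exponentially. So by \eqref{gauss} we may differentiate under the integral sign, substitute $\partial_tp_t=\Delta p_t$, and integrate by parts, using cut-off functions with bounded gradient.
\end{proof}

\subsection{Entropy and the canonical class}
\begin{thm}\label{entropy}
($M$ has bounded geometry and dimension $m$) For every $x\in M$,
\[
\limsup_{t\to\infty}\frac{H(t)}t\leq m(2m-1)\,\delta(M,\omega).
\]
\end{thm}

\begin{cor}\label{harmonic}
Put $\delta=\delta(M,\omega)$.
\begin{enumerate}
\item If $h$ is a positive harmonic function on $M$, then
\[
\limsup_{t\to\infty}\frac1t\int_1^tP_s\bigl(|\nabla\log h|^2\bigr)(x)\,ds\leq m(2m-1)\delta .
\]
\item The bottom $\lambda_0$ of the $L^2$-spectrum of $-\Delta$ is at most $m(2m-1)\delta/4$.
\end{enumerate}
\end{cor}

\begin{remark}
Cheng's inequality \cite{Che} gives $\lambda_0\leq(2m-1)\epsilon/4$ when $\Ric\omega\geq-\epsilon\omega$ at every point. At the price of a factor $m$, (2) allows one to correct the Ricci form by any $\ddb f$ with $f\in C_b^\infty(M)$.
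\end{remark}

\begin{proof}[Proof of Corollary \ref{harmonic}]
(1): Normalize $h(x)=1$. By Yau's gradient estimate \cite{Yau}, $|\nabla\log h|$ is bounded in terms of $m$ and a lower bound for the Ricci curvature. So $h\geq e^{-Cr}$, and \eqref{gauss} gives $p_1\leq C_1h$. Apply $P_{t-1}$ and use $P_{t-1}h\leq h$. We get $p_t\leq C_1h$ for all $t\geq1$, whence
\[
-P_t(\log h)(x)\leq H(t)+\log C_1 .
\]
Since $\Delta\log h=-|\nabla\log h|^2$, Lemma~\ref{parts} gives
\[
\int_1^tP_s\bigl(|\nabla\log h|^2\bigr)(x)\,ds=P_1(\log h)(x)-P_t(\log h)(x)\leq H(t)+C_2,
\]
with $C_2$ independent of $t$. Now use Theorem~\ref{entropy}.

(2): The function $\sqrt{p_t}$ has $L^2$-norm $1$, so $H'(t)=4\int|\nabla\sqrt{p_t}|^2\,dV\geq4\lambda_0$.
\end{proof}

\subsection{Proof of Theorem \ref{entropy}}
We need the following theorem of Cheng and Yau; for compact $M$ it is due to Aubin and Yau.

\begin{thm}[{\cite[Th.~4.4]{CY}}]\label{chengyau}
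Let $(M,\omega)$ have bounded geometry, $F\in C_b^\infty(M)$ and $\epsilon>0$. There exists $\phi\in C_b^\infty(M)$ such that $\omega_\phi=\omega+\ddb\phi$ is a K\"ahler form uniformly equivalent to $\omega$, and $\omega_\phi^m=e^{\epsilon\phi+F}\omega^m$.
\end{thm}

Fix $\epsilon>\delta(M,\omega)$ and $a>\sqrt{(2m-1)\epsilon}$. Choose $f\in C^\infty_b(M)$ such that $\Ric\omega+\ddb f\geq-\epsilon\omega$, and take $\phi$ as in Theorem~\ref{chengyau} with $F=-f$. Then
\begin{equation}\label{ricci}
\Ric\omega_\phi=\Ric\omega+\ddb f-\epsilon\,\ddb\phi\geq-\epsilon\,\omega_\phi .
\end{equation}
Let $\rho$ be the distance from $x$ \emph{in the metric} $\omega_\phi$, and put $R(t)=P_t\rho(x)$. Everything else, in particular $P_t$, $\nabla$, $\Delta$ and $dV$, still refers to $\omega$. Since the two metrics are uniformly equivalent, $\omega_\phi$ is complete and $\rho$ is Lipschitz.

\begin{lemma}\label{gibbs}
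There is a constant $C_0$ such that $H(t)\leq aR(t)+C_0$ for all $t>0$.
\end{lemma}
\begin{proof}
By \eqref{ricci} and Bishop's inequality, the $\omega_\phi$-volume of $\{\rho\leq s\}$ is at most $C\exp(s\sqrt{(2m-1)\epsilon})$. The same holds for its $\omega$-volume, with another constant. Hence $C_0=\log\int e^{-a\rho}\,dV$ is finite. Jensen's inequality for the probability measure $p_t\,dV$ gives
\[
H(t)-aR(t)=\int p_t\log\frac{e^{-a\rho}}{p_t}\,dV\leq C_0. \qedhere
\]
\end{proof}

\begin{lemma}\label{moment}
For $t\geq1$,
\[
R(t)-R(1)\leq\bigl(mt+\|\phi\|_\infty\bigr)^{1/2}\bigl(H(t)-H(1)\bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
As $\rho$ is $1$-Lipschitz for $\omega_\phi$, we have $2i\partial\rho\wedge\bar\partial\rho\leq\omega_\phi$ almost everywhere. Taking traces with respect to $\omega$,
\[
|\nabla\rho|^2\leq\tr_\omega\omega_\phi=m+\tfrac12\Delta\phi .
\]
Lemma~\ref{parts}, applied to $\phi$, now gives
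\begin{equation}\label{average}
\int_1^tP_s(|\nabla\rho|^2)(x)\,ds\leq m(t-1)+\tfrac12\bigl(P_t\phi(x)-P_1\phi(x)\bigr)\leq mt+\|\phi\|_\infty .
\end{equation}
The same lemma, applied to $\rho$, and the Cauchy--Schwarz inequality give
\begin{align*}
R(t)-R(1)&=-\int_1^t\!\!\int\langle\nabla\rho,\nabla p_s\rangle\,dV\,ds\\
&\leq\Bigl(\int_1^tP_s(|\nabla\rho|^2)(x)\,ds\Bigr)^{1/2}\Bigl(\int_1^tI(s)\,ds\Bigr)^{1/2}.
\end{align*}
We conclude by \eqref{average} and $H'=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Put $u=H(t)-H(1)\geq0$ and $C_3=C_0+aR(1)-H(1)$. The two lemmas give
\[
u\leq a(mt+\|\phi\|_\infty)^{1/2}u^{1/2}+C_3\leq\tfrac12a^2(mt+\|\phi\|_\infty)+\tfrac12u+C_3 .
\]
So $u\leq ma^2t+a^2\|\phi\|_\infty+2C_3$. The last two terms depend on $\epsilon$ and $a$ but not on $t$, and therefore $\limsup H(t)/t\leq ma^2$. Let $a$ decrease to $\sqrt{(2m-1)\epsilon}$, and then $\epsilon$ to $\delta(M,\omega)$.
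\end{proof}

\subsection{Invariant measures}
\begin{thm}\label{invariant}
Let $(\Mc,\omega)$ be a compact K\"ahler lamination of dimension $m$. Every harmonic measure $\mu$ satisfies
\[
\int_\Mc|\eta_\mu|^2\,d\mu\leq m(2m-1)\,\delta(\Mc,\omega).
\]
In particular, if the anticanonical bundle is nef, then every harmonic measure is completely invariant, and the closure of every leaf carries a non-zero transverse invariant measure.
\end{thm}
\begin{proof}
Put $b=|\eta_\mu|^2$, with $b=0$ on the exceptional set of (\ref{harm}). It is a bounded Borel function, by Yau's gradient estimate on the universal covers of the leaves. The heat semigroup commutes with lifting to these covers. So Corollary~\ref{harmonic} and \eqref{cover} show that the uniformly bounded functions $b_t=\frac1{t-1}\int_1^tP_sb\,ds$ satisfy
\[
\limsup_{t\to\infty}b_t\leq m(2m-1)\delta(\Mc,\omega)
\]
at every point. By Theorem~\ref{garnett}, $\int b_t\,d\mu=\int b\,d\mu$, and the inequality follows from Fatou's lemma. For the last assertion, the closure of a leaf is again a compact K\"ahler lamination with nef anticanonical bundle, and it has a harmonic measure.
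\end{proof}

\begin{examples}
(1) The constant is sharp for $m=1$. Suspend the action of a cocompact torsion free Fuchsian group on the circle, and give the leaves curvature $-1$. The Poisson kernel defines a harmonic measure with $|\eta_\mu|=1$, and $\delta=1$.

(2) The K\"ahler condition is needed. Let $\Gamma\subset \mathrm{SL}_2(\Cb)$ be a cocompact lattice. The horizontal foliation on $(\mathrm{SL}_2(\Cb)\times\Pb^1)/\Gamma$ has trivial tangent bundle. It has no invariant measure, because $\Gamma$ preserves no probability measure on $\Pb^1$.
\end{examples}

\section{Minimal sets}\label{sec:min}
{\it In this section $\Fc$ is a foliation of dimension $m\geq1$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$.}

\subsection{K\"ahler manifolds}
\begin{prop}\label{current}
($-K_\Fc$ is nef) Let $\Mc$ be a regular invariant set. Then:
\begin{enumerate}
\item $\Mc$ supports a non-zero closed positive current of bidimension $(m,m)$ directed by $\Fc$;
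\item no smooth metric on $\det N_\Fc$ has positive curvature along all leaves of $\Mc$;
\item the class of $\iota_v\omega^m$ in $H^m(X,K_\Fc)$ is non-zero.
\end{enumerate}
\end{prop}

\begin{remark}
In the language of \cite{DPPT}, (3) says that $\Fc$ is cohomologically K\"ahler, and the passage from (1) to (3) is theirs. Taking $\Mc=X$, we see that their conjecture that regular foliations have this property holds when $-K_\Fc$ is nef.
\end{remark}

\begin{proof}
(1): By Theorem~\ref{invariant} there is a completely invariant probability measure on $\Mc$. Restrict $2m$-forms on $X$ to the leaves and apply the functional $T$ of (\ref{harm}). The resulting current is closed by \eqref{stokes}, and $T(\omega^m)=m!$.

(2): In foliated charts $(z,s)$ the frames $e=\partial_{s_1}\wedge\dots\wedge\partial_{s_{n-m}}$ of $\det N_\Fc$ have transition functions which are constant on plaques. Hence, for any metric, the leafwise forms $i\partial\log|e|^2$ glue to a form $\gamma$, and the curvature along the leaves is $d\gamma$. By \eqref{stokes}, $T(d\gamma\wedge\omega^{m-1})=0$, so $d\gamma$ is not positive everywhere on $\Mc$.

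(3): Suppose that $\iota_v\omega^m=\bar\partial u$ for a smooth $K_\Fc$-valued $(0,m-1)$-form $u$. On the leaves $u$ becomes an $(m,m-1)$-form $\beta$ with $\omega^m=\pm d\beta$. This contradicts \eqref{stokes}.
\end{proof}

\begin{thm}\label{semipositive}
($-K_\Fc$ is semipositive) If $\Fc$ has a regular invariant set, then $\Fc$ is regular and $T_\Fc$ is a direct summand of $T_X$.
\end{thm}

By the $\partial\bar\partial$-lemma this applies when $c_1(K_\Fc)=0$ in $H^2(X,\mathbf R)$. The proof follows \cite[Th.~5.6]{LPT} and \cite[\S3]{DPPT}, with Hodge symmetry replaced by the following hard Lefschetz theorem of Enoki, Takegoshi and Mourougane (see \cite{DPS01}). If $L$ is semipositive, then multiplication by $\omega^{n-m}$ maps $H^0(X,\Omega_X^m\otimes L)$ onto $H^{n-m}(X,K_X\otimes L)$.

\begin{proof}
Put $L=K_\Fc^{-1}$. By Proposition~\ref{current}(3), Serre duality and the theorem just quoted, there exists $\sigma\in H^0(X,\Omega^m_X\otimes L)$ such that
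\[
\int_X\sigma\wedge\omega^{n-m}\wedge\iota_v\omega^m\neq0 .
\]
The integrand is a constant multiple of $(\iota_v\sigma)\,\omega^n$. Indeed, in coordinates which are unitary at a point, the contraction of $\omega^m$ with $\partial_{z_I}$ is a fixed multiple of $d\bar z_I$, and $dz_J\wedge d\bar z_I\wedge\omega^{n-m}$ is zero for $J\neq I$ and a fixed multiple of $\omega^n$ for $J=I$.

Thus the holomorphic function $\iota_v\sigma$ is a non-zero constant, which we may take to be $1$. So $v$ has no zeros and $\Fc$ is regular. The map
\[
T_X\to\textstyle\bigwedge^{m-1}T_\Fc^*\otimes\det T_\Fc\cong T_\Fc,\qquad \xi\mapsto(\iota_\xi\sigma)|_{T_\Fc},
\]
is the identity on $T_\Fc$.
\end{proof}

\subsection{Projective manifolds}
\begin{thm}\label{projective}
($X$ is projective and $-K_\Fc$ is nef) The following are equivalent:
\begin{enumerate}
\item the closure of some leaf is disjoint from $\Sing\Fc$;
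\item $\Fc$ is regular.
\end{enumerate}
\end{thm}

\begin{cor}\label{ample}
If $-K_\Fc$ is nef and $\det N_\Fc$ is ample, then every leaf accumulates on $\Sing\Fc$. This holds in particular for all foliations on $\Pb^n$ of dimension $m<n$ and degree $d\leq m$.
\end{cor}
\begin{proof}
Proposition~\ref{current}(2) already excludes regular invariant sets. On $\Pb^n$ we have $K_\Fc=\Oc(d-m)$ and $\det N_\Fc=\Oc(n+1+d-m)$.
\end{proof}

\begin{example}
One cannot replace nef by big in Theorem~\ref{projective}. Blow up a point outside the negative section $S_0$ of the Hirzebruch surface $\mathbf F_k$, $k\geq2$, and let $\Fc$ be given by the ruling. If $\ell$ is a fibre and $E$ the exceptional curve, then $-K_\Fc=2S_0+k\ell-E$ is big. The foliation is singular, and its general leaf is compact.
\end{example}

\subsection{Proof of Theorem \ref{projective}}
Only $(1)\Rightarrow(2)$ needs proof, so let $\Mc$ be a regular invariant set. We follow the strategy of \cite{Dru} and \cite{Ou}, removing the rationally connected part of $\Fc$ in order to reduce to Theorem~\ref{semipositive}. Numerical equivalence is written $\equiv$. A foliation is called \emph{rationally connected} if its general leaf is algebraic with rationally connected closure. We use three theorems about foliations on projective manifolds.

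\begin{description}
\item[(A)] If the canonical bundle of a foliation is not pseudoeffective, the foliation contains a rationally connected subfoliation of positive dimension \cite[Th.~1.1 and \S4]{CP}.
\item[(B)] Let $\Hc$ be given by an almost holomorphic fibration with general fibre $Z$, and let $A$ be an ample $\Qb$-divisor such that $K_Z+A|_Z$ is pseudoeffective. Then $K_\Hc+A$ is pseudoeffective. This is \cite[Th.~3.4]{CP}, applied on a birational model to a general boundary $\Qb$-linearly equivalent to $A$ and pushed forward; see also \cite[\S4]{Dru}.
\item[(C)] If $\Hc$ has a compact leaf and $-K_\Hc$ is nef, then $\Hc=g^{-1}\Gc_0$, where $g:X\to Y$ is a locally trivial fibration and $\Gc_0$ is a foliation with $K_{\Gc_0}\equiv0$ \cite{Ou}.
\end{description}

Say that an effective cycle is \emph{tangent} to $\Fc$ if, for each irreducible component $V$, the set $V\setminus\Sing\Fc$ is contained in a leaf. This set is allowed to be empty.

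\begin{lemma}\label{tangent}
\begin{enumerate}
\item A limit of tangent cycles in the Chow variety is tangent.
\item A connected tangent cycle which meets $\Mc$ is contained in $\Mc$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Let $V_j\to V$, and let $U'\Subset U$ be foliated charts in $X\setminus\Sing\Fc$. Each irreducible component of $V_j\cap U$ lies in a plaque. The $V_j$ have bounded volume, so by Lelong's lower bound for the volume of analytic sets, a bounded number of these components meet $U'$. Hence $V\cap U'$ lies in finitely many plaques. An irreducible component of $V$ remains connected when $\Sing\Fc$ is removed, and the assertion follows.

(2): If a component $V$ meets $\Mc$, then its dense subset $V\setminus\Sing\Fc$ lies in a leaf of $\Mc$. Since $\Mc$ is closed, $V\subset\Mc$. Now use connectedness.
\end{proof}

Fix a rationally connected subfoliation $\Hc\subset\Fc$ of maximal dimension, possibly $0$.

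\begin{lemma}\label{almost}
$\Hc$ is given by an almost holomorphic fibration. In particular its general leaf is compact.
\end{lemma}
\begin{proof}
We can assume $\dim\Hc>0$. Let $W$ be the closure in the Chow variety of the family of closures of general leaves of $\Hc$. All members of $W$ are connected and rationally chain connected, and they are tangent to $\Fc$ by Lemma~\ref{tangent}(1). By Campana's theorem (\cite{Cam}, \cite[IV.4.16]{Kol}) there are an almost holomorphic fibration $\pi$ and an integer $N$ with the following property: a general fibre of $\pi$ is an equivalence class for the relation of being joined by a chain of members of $W$, and chains of length $\leq N$ suffice.

As $W$ is proper, the points joined to $\Sing\Fc$ by a chain of length $\leq N$ form a Zariski closed set. It is disjoint from $\Mc$ by Lemma~\ref{tangent}(2), so it is not all of $X$. Hence a general fibre $Z$ of $\pi$ misses $\Sing\Fc$. Being connected by chains of tangent cycles, $Z$ lies in one leaf of $\Fc$. It is smooth and rationally chain connected, hence rationally connected \cite[IV.3.10]{Kol}. Thus $\pi$ defines a rationally connected subfoliation of $\Fc$ containing $\Hc$, and by maximality it is $\Hc$.
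\end{proof}

\begin{lemma}\label{equal}
$K_\Hc\equiv K_\Fc$.
\end{lemma}
\begin{proof}
Let $\pi:X\dashrightarrow Y$ define $\Hc$, with $Y$ smooth and projective. By flattening we can choose $Y$ so that no prime divisor of $X$ is mapped into a set of codimension $\geq2$. The general fibre $Z$ is connected and tangent to $\Fc$, so $\Fc=\pi^{-1}\Gc$ for a foliation $\Gc$ on $Y$.

a) $K_\Fc-K_\Hc$ is pseudoeffective: If $K_\Gc$ were not pseudoeffective, (A) would give a rationally connected subfoliation of $\Gc$ of positive dimension. Its pull-back would be rationally connected by \cite{GHS}, contradicting the maximality of $\Hc$. So $K_\Gc$ is pseudoeffective. Outside a set of codimension $\geq2$ in $X$, the map $\pi$ is a morphism to $Y\setminus\Sing\Gc$, and $d\pi$ induces a generically bijective map of vector bundles $T_\Fc/T_\Hc\to\pi^*T_\Gc$. Taking determinants, $K_\Fc-K_\Hc$ is the sum of $\pi^*K_\Gc$ and an effective divisor.

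b) $K_\Hc-K_\Fc$ is pseudoeffective: By Lemma~\ref{almost}, $\pi$ is a smooth morphism near $Z$. So $(T_\Fc/T_\Hc)|_Z=(\pi^*T_\Gc)|_Z$ is trivial, and $K_\Fc|_Z=K_Z$. Let $A_0$ be ample and $\epsilon>0$ rational. Then $A=-K_\Fc+\epsilon A_0$ is ample, and so is $K_Z+A|_Z=\epsilon A_0|_Z$. By (B), $K_\Hc-K_\Fc+\epsilon A_0$ is pseudoeffective. Let $\epsilon\to0$.

The pseudoeffective cone contains no line, so the lemma follows from a) and b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
By Lemmas~\ref{almost} and \ref{equal}, $\Hc$ has a compact leaf and $-K_\Hc$ is nef. Write $\Hc=g^{-1}\Gc_0$ as in (C); if $\dim\Hc=0$, take for $g$ the identity. Since $g$ is smooth, the image of a general leaf of $\Hc$ is a compact leaf of $\Gc_0$. This image is a rationally connected manifold with numerically trivial canonical bundle, hence a point. So $T_\Hc=T_{X/Y}$, and $\Fc=g^{-1}\Gc$ for a foliation $\Gc$ on $Y$. Moreover
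\[
\Sing\Fc=g^{-1}(\Sing\Gc),\qquad K_\Fc=K_\Hc+g^*K_\Gc .
\]
If $\dim\Gc=0$ we are done. Otherwise Lemma~\ref{equal} gives $K_\Gc\equiv0$, and $g(\Mc)$ is a regular invariant set of $\Gc$. By Theorem~\ref{semipositive}, $\Gc$ is regular, and therefore so is $\Fc$.
\end{proof}

\begin{thebibliography}{DPPT24}
\bibitem[AB21]{AB} M. Adachi and J. Brinkschulte. Dynamical aspects of foliations with ample normal bundle. arXiv:2105.10226.
\bibitem[Bri19]{Bri} J. Brinkschulte. On holomorphic foliations admitting invariant CR manifolds. arXiv:1910.01930.
\bibitem[Bru08]{Bru} M. Brunella. On the dynamics of codimension one holomorphic foliations with ample normal bundle. {\em Indiana Univ. Math. J.}, 57:3101--3113, 2008.
\bibitem[Cam81]{Cam} F. Campana. Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact. {\em Invent. Math.}, 63:187--223, 1981.
\bibitem[Can93]{Can93} A. Candel. Uniformization of surface laminations. {\em Ann. Sci. \'Ecole Norm. Sup.}, 26:489--516, 1993.
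\bibitem[Can03]{Can03} A. Candel. The harmonic measures of Lucy Garnett. {\em Adv. Math.}, 176:187--247, 2003.
\bibitem[Che75]{Che} S.-Y. Cheng. Eigenvalue comparison theorems and its geometric applications. {\em Math. Z.}, 143:289--297, 1975.
\bibitem[CLS88]{CLS} C. Camacho, A. Lins Neto, and P. Sad. Minimal sets of foliations on complex projective spaces. {\em Publ. Math. IH\'ES}, 68:187--203, 1988.
\bibitem[CP19]{CP} F. Campana and M. P\u aun. Foliations with positive slopes and birational stability of orbifold cotangent bundles. {\em Publ. Math. IH\'ES}, 129:1--49, 2019.
\bibitem[CR26]{CR} M. Corr\^ea and F. Reis. Singularities in leaf closures on complex surfaces. arXiv:2611.12402.
\bibitem[CY80]{CY} S.-Y. Cheng and S.-T. Yau. On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation. {\em Comm. Pure Appl. Math.}, 33:507--544, 1980.
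\bibitem[DPPT24]{DPPT} S. Druel, J. V. Pereira, B. Pym, and F. Touzet. Numerically flat foliations and holomorphic Poisson geometry. arXiv:2411.08806.
\bibitem[DPS93]{DPS93} J.-P. Demailly, T. Peternell, and M. Schneider. K\"ahler manifolds with numerically effective Ricci class. {\em Compositio Math.}, 89:217--240, 1993.
\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell, and M. Schneider. Pseudo-effective line bundles on compact K\"ahler manifolds. {\em Internat. J. Math.}, 12:689--741, 2001.
\bibitem[Dru17]{Dru} S. Druel. On foliations with nef anti-canonical bundle. {\em Trans. Amer. Math. Soc.}, 369:7765--7787, 2017.
\bibitem[Gar83]{Gar} L. Garnett. Foliations, the ergodic theorem and Brownian motion. {\em J. Funct. Anal.}, 51:285--311, 1983.
\bibitem[GHS03]{GHS} T. Graber, J. Harris, and J. Starr. Families of rationally connected varieties. {\em J. Amer. Math. Soc.}, 16:57--67, 2003.
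\bibitem[Kai88]{Kai} V. A. Kaimanovich. Brownian motion on foliations: entropy, invariant measures, mixing. {\em Funct. Anal. Appl.}, 22:326--328, 1988.
\bibitem[Kol96]{Kol} J. Koll\'ar. {\em Rational curves on algebraic varieties}. Springer-Verlag, 1996.
\bibitem[Led10]{Led} F. Ledrappier. Linear drift and entropy for regular covers. {\em Geom. Funct. Anal.}, 20:710--725, 2010.
\bibitem[Lin99]{Lin} A. Lins Neto. A note on projective Levi flats and minimal sets of algebraic foliations. {\em Ann. Inst. Fourier}, 49:1369--1385, 1999.
\bibitem[LPT18]{LPT} F. Loray, J. V. Pereira, and F. Touzet. Singular foliations with trivial canonical class. {\em Invent. Math.}, 213:1327--1380, 2018.
\bibitem[LY86]{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. {\em Acta Math.}, 156:153--201, 1986.
\bibitem[Nas58]{Nas} J. Nash. Continuity of solutions of parabolic and elliptic equations. {\em Amer. J. Math.}, 80:931--954, 1958.
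\bibitem[Ou21]{Ou} W. Ou. Foliations whose first Chern class is nef. arXiv:2105.10309.
\bibitem[Pla75]{Pla} J. F. Plante. Foliations with measure preserving holonomy. {\em Ann. of Math.}, 102:327--361, 1975.
\bibitem[Yau75]{Yau} S.-T. Yau. Harmonic functions on complete Riemannian manifolds. {\em Comm. Pure Appl. Math.}, 28:201--228, 1975.
\end{thebibliography}
\end{document}
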